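# The Chen–Lin degree formula for prescribed scalar curvature: the general case and an extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin conjectured a formula for the Leray–Schauder degree of the prescribed scalar curvature equation on $S^n$, for flatness orders $\beta>(n-2)/2$. Chtioui obtained it for $\beta<n$ and leading terms $\sum b_l|x_l|^\beta$, and left larger orders open. We prove the formula for all $\beta>(n-2)/2$ and general homogeneous leading terms. We deduce it from a more general identity, which also covers resonant orders, orders below $(n-2)/2$, and very flat critical points with no homogeneous leading term. We also obtain an existence criterion for all orders $\beta>1$.

## 1. Results

Let $n\ge3$, $m=\frac{n-2}2$, $p=\frac{n+2}{n-2}$, $2^*=p+1$ and $L=-\frac1{n(n-2)}\Delta_{S^n}+\frac14$. Let $K\in C^1(S^n)$ be positive, with finitely many critical points. After multiplying $u$ by a constant, the prescribed scalar curvature equation is
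$$Lu=Ku^p,\qquad u>0. \tag{1.1}$$
Let $\mathcal S$ be its solution set, and let $H=H^1(S^n)$ with $\langle u,v\rangle=\int vLu$. Fix $0<\alpha<1$. If $\mathcal S$ is compact in $C^{2,\alpha}$, then for large $R$ the degree
$$d=\deg\big(u-L^{-1}(Ku^p),\ \{u>1/R,\ \|u\|_{C^{2,\alpha}}<R\},\ 0\big)$$
is defined and independent of $R$.

### 1.1 Hypotheses

For $a\in S^n$ and $x\in a^\perp\cong\mathbb R^n$, put
$$\pi_a(x)=\frac{2x+(1-|x|^2)a}{1+|x|^2},\qquad K_a=K\circ\pi_a .$$
Let $c_n=\int_{\mathbb R^n}(1+|y|^2)^{-n}dy$ and $\phi(y)=c_n^{-1}(1+|y|^2)^{-n}$.

The usual flatness condition of order $\beta>1$ at a critical point $a$ is
$$\nabla K_a(x)=\nabla Q_a(x)+o(|x|^{\beta-1}), \tag{1.2}$$
where $Q_a\in C^1(\mathbb R^n)$ is positively homogeneous of degree $\beta$ and $\nabla Q_a\ne0$ off the origin. It implies that for every $\epsilon>0$ there is $C_\epsilon$ with
$$|\nabla K_a(x+e)-\nabla K_a(x)|\le\epsilon|\nabla K_a(x)|+C_\epsilon|e|^{\beta-1}\qquad(|x|\le1/C_\epsilon,\ e\in\mathbb R^n). \tag{1.3}$$
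To see this, treat $|e|\le\delta|x|$ and $|e|>\delta|x|$ separately, with $\delta$ small.

**(H1)** Each critical point $a$ has an order $\beta_a>1$. If $\beta_a\le n$, then (1.2) holds. If $\beta_a>n$, only (1.3) is required.

Thus we allow germs $K(a)+\sum b_l|x_l|^{\gamma_l}$ with $b_l\neq0$ and unequal $\gamma_l>n$, and also $K(a)\pm e^{-1/|x|^2}$.

Put
$$F_a(\xi)=\int\nabla Q_a(\xi+y)\phi(y)\,dy\quad(\beta_a\le n),\qquad P_a(\xi)=\int Q_a(\xi+y)\phi(y)\,dy\quad(\beta_a<n),$$
$$\kappa_a=-\frac n{c_n}\int_{S^{n-1}}Q_a\quad(\beta_a=n),\qquad \kappa_a=-\frac1{c_n}\int_{\mathbb R^n}\frac{x\cdot\nabla K_a(x)}{|x|^{2n}}\,dx\quad(\beta_a>n).$$
Define $M_a\subset\mathbb R$ as follows.

- If $\beta_a<n$, then $M_a=\{-\beta_aP_a(\xi):F_a(\xi)=0\}$.
- If $\beta_a=n$, then $M_a=\{\kappa_a\}$ if $F_a$ has a zero, and $M_a=\emptyset$ otherwise.
- If $\beta_a>n$, then $M_a=\{\kappa_a\}$.

As $|\xi|\to\infty$ we have $F_a(\xi)=\nabla Q_a(\xi)+o(|\xi|^{\beta_a-1})$. So the zeros of $F_a$ form a compact set, whose total Brouwer index is $\operatorname{ind}(\nabla K,a)$. When $\beta_a<n$, the function $P_a$ is real analytic and $F_a=\nabla P_a$. An analytic function is locally constant on its critical set, so $M_a$ is finite.

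**(H2)** $0\notin M_a$ for every critical point $a$.

A *site* is a pair $i=(a_i,\kappa_i)$ with $\kappa_i\in M_{a_i}$ and $\kappa_i>0$. Its order is $\beta_i=\beta_{a_i}$. If $\beta_i<n$, let $\nu_i$ be the total index of the zeros of $F_{a_i}$ at which $-\beta_iP_{a_i}=\kappa_i$. If $\beta_i\ge n$, let $\nu_i=\operatorname{ind}(\nabla K,a_i)$. Set
$$z_i=(-1)^{n+1}\nu_i,\qquad \theta_i=\frac m{\min(\beta_i,n)},\qquad B_i=\frac{\kappa_i}{K(a_i)^{n/2}},$$
$$G_{ij}=\frac{2^{n-2}|S^{n-1}|}{c_n\,|a_i-a_j|^{n-2}\,(K(a_i)K(a_j))^{m/2}}\qquad(a_i\neq a_j).$$

A set $A$ of sites is *compatible* if its points are distinct and $\theta_i+\theta_j\ge1$ for all $i\ne j$ in $A$. Two members are *resonant*, written $i\sim j$, if $\theta_i+\theta_j=1$ and neither has order exactly $n$. For nonempty compatible $A$, define
$$\mathcal H_A(t)=\sum_{i\in A}\theta_iB_it_i-\sum_{\{i,j\}\subset A,\ i\sim j}G_{ij}t_i^{\theta_i}t_j^{\theta_j},\qquad \rho(A)=\min\Big\{\mathcal H_A(t):t_i\ge0,\ \sum t_i=1\Big\}.$$

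**(H3)** $\rho(A)\neq0$ for every nonempty compatible $A$.

This is automatic if there are no resonant pairs. Call $A$ *admissible* if it is empty, or is compatible with $\rho(A)>0$. With $z^A=\prod_{i\in A}z_i$ and $z^\emptyset=1$, put
$$X=\sum_{A\text{ admissible}}z^A,\qquad \Pi=\prod_{a:\ \beta_a<m}\Big(1+\sum_{i:\ a_i=a}z_i\Big).$$

### 1.2 Previous results

The three-dimensional theory goes back to Bahri–Coron [2] and Schoen–Zhang [13]. Y. Y. Li [9, 10] computed $d$ for orders in $(n-2,n)$ and, under a matrix condition, for orders in $[n-2,n)$.

Let $\Gamma^-$ be the set of points carrying a site, and let $\beta_a^*=\min(\beta_a,n)$. In our notation, Chen and Lin [5] assume:

**(CL)** At every critical point, (1.2) holds with $\beta_a>m$. Condition (H2) holds, and the elements of each $M_a$ have the same sign. For distinct $a,b\in\Gamma^-$, one has $1/\beta_a^*+1/\beta_b^*\ne2/(n-2)$.

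Under (CL) they proved that $C^{-1}\le u\le C$ for all $u\in\mathcal S$ [5, Theorem 1.1], and they announced the formula
$$d=-\sum_A\ \prod_{a\in A}(-1)^{n+1}\operatorname{ind}(\nabla K,a). \tag{1.4}$$
The sum is over all $A\subset\Gamma^-$, including the empty set and singletons, such that $1/\beta_a^*+1/\beta_b^*>2/(n-2)$ for distinct $a,b\in A$.

The best result on this conjecture known to me is Chtioui's [7, Theorem 1.1]. It gives (1.4) when every $\beta_a<n$ and $Q_a=\sum b_l|x_l|^{\beta_a}$, with $b_l\neq0$ and $\sum b_l\ne0$. In that case $F_a$ vanishes only at $0$, and $a\in\Gamma^-$ exactly when $\sum b_l<0$. That paper remarks that order $n$ can be included and states that larger orders are open. It also gives an existence criterion for these leading terms with orders in $(1,n)$.

### 1.3 New results

**Theorem 1.** *Assume (H1)–(H3).*

*(a) If $X\ne0$, then (1.1) has a solution.*

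*(b) Suppose no site has order exactly $m$. Then $\{u\in\mathcal S:\|u\|\le R\}$ is compact in $C^{2,\alpha}$ for every $R$. Either (1.1) has solutions of arbitrarily large energy, or $\mathcal S$ is compact and*
$$\Pi\, d=-X .$$

If all sites have order greater than $m$, then $\Pi=1$, so $d=-X$ whenever $d$ is defined.

Sites of order less than $m$ have $\theta_i>1$. Hence $X=\Pi X_>$, where $X_>$ is the sum over admissible sets of sites of order greater than $m$. So $d=-X_>$ whenever $d$ is defined and $\Pi\ne0$.

**Corollary 2 (the Chen–Lin conjecture).** *Under (CL), formula (1.4) holds.*

*Proof.* The Chen–Lin estimate makes $\mathcal S$ bounded in $H$. There are no resonant pairs, so every compatible set is admissible. Also $\Pi=1$. For $a\in\Gamma^-$, the $z_i$ with $a_i=a$ add up to $(-1)^{n+1}\operatorname{ind}(\nabla K,a)$. Thus $-X$ is the right side of (1.4). ∎

This is the only use of [5]. I do not prove an energy bound outside (CL); infinite-energy blow-up is known for orders below $m$ [6]. Theorem 1 does not determine $d$ when $\Pi=0$ or when a site has order $m$.

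**The resonant case.** Consider the smallest $\theta_i$ in a compatible set with resonant pairs. There are two possibilities.

- It equals $1/2$. The resonant sites are those of order $n-2$. Then $\rho(A)>0$ means that the matrix on these sites with diagonal entries $B_i$ and off-diagonal entries $-G_{ij}$ is positive definite. This is Li's condition [10].
- It is $\theta_0<1/2$, and every resonant pair contains the site $0$. Minimizing in the other variables shows that $\rho(A)>0$ means
$$B_0>\sum_{i\sim0}B_i\,(G_{i0}/B_i)^{1/\theta_0}. \tag{1.5}$$

Sets of the second kind are omitted from the formula in [7, Theorem 1.2], which therefore needs correction. For an example, take a positive Morse function on $S^4$ with two maxima $a_0,a_1$, one saddle and one minimum, with $\Delta K>0$ at the last two. Modify it near the maxima, keeping their values and creating no critical points, so that it equals $K(a_i)-T\sum|x_l|^{\beta_i}$ in normal coordinates very near $a_i$. Take $\beta_0=3$ and $\beta_1=3/2$. For large $T$, (1.5) holds, so $-X=-(1-1-1+1)=0$. The formula of [7, Theorem 1.2] gives $1$.

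**Method.** We count solutions of the subcritical equation, as in [10, 13]. The bubble decomposition and the weighted sum of dilations in Section 4 come from Bahri's theory [1]. Malchiodi and Mayer [11] carried out the corresponding finite-energy analysis for Morse functions. Here we keep each bubble's self-energy unexpanded and bound all errors by a power of one quantity $\sigma$. This allows $C^1$ data and all orders at once. Convexity of $\mathcal H_A$ handles the resonances. A monotonicity argument removes the need for an energy bound on subcritical solutions.

**Conventions.** Sequence indices are suppressed, and we pass to subsequences freely. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. Estimates proved along every sequence in a family hold uniformly on that family.

## 2. The averaged curvature

Fix $a\in S^n$ and put
$$\Phi(x,\mu)=\int K_a(x+\mu y)\phi(y)\,dy,\qquad g=\mu|\nabla K_a(x)|.$$
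If $a$ is critical of order $\beta$, let $h=h_a(\mu)$ be $\mu^\beta$, $\mu^n\log(1/\mu)$ or $\mu^n$, according as $\beta<n$, $\beta=n$ or $\beta>n$. Otherwise let $h=0$. Write $\partial_0=\mu\partial_\mu$, $\partial_l=\mu\partial_{x_l}$ and $\partial'=(\partial_1,\dots,\partial_n)$.

**Lemma 3.** *Let $(x,\mu)\to(0,0)$ and $\xi=x/\mu$.*

*(i) $\mu^n+\int|K_a(x+\mu y)-K_a(x)|\phi\,dy\le C(g+h)$.*

*(ii) For each $\epsilon>0$, eventually $|\partial_0\Phi|+|\partial'\Phi-\mu\nabla K_a(x)|\le\epsilon g+C_\epsilon h$.*

*(iii) Suppose $a$ is critical and $g=O(h)$. If $\beta<n$, then $\xi$ is bounded and*
$$\partial'\Phi=hF_a(\xi)+o(h),\qquad \partial_0\Phi=h\big(\beta P_a(\xi)-\xi\cdot F_a(\xi)\big)+o(h).$$
*If $\beta\ge n$, then $\partial'\Phi=\mu\nabla K_a(x)+o(h)$ and $\partial_0\Phi=-\kappa_ah+o(h)$.*

*(iv) If $\beta=n$ and $F_a$ has no zero, then $|\partial'\Phi|\ge c\mu^n$.*

*Proof.* Let $R(e)=\nabla K_a(x+e)-\nabla K_a(x)$, a uniformly bounded function. Since $\phi$ is even,
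$$\partial_0\Phi=\mu\int y\cdot R(\mu y)\phi\,dy,\qquad \partial'\Phi-\mu\nabla K_a(x)=\mu\int R(\mu y)\phi\,dy. \tag{2.1}$$
If $a$ is not critical, then $g\asymp\mu$, and both expressions are $o(\mu)$ by dominated convergence. Statements (i) and (ii) follow in this case.

If $a$ is critical, (1.3) gives $\mu|R(e)|\le\epsilon g+C_\epsilon\mu\chi(|e|)$, where $\chi(s)=\min(s^{\beta-1},1)$. Splitting at $|y|=1/\mu$ gives
$$\mu\int(1+|y|)\chi(\mu|y|)\phi\,dy\le Ch .$$
This proves (ii), and (i) follows by integrating $\nabla K_a$ along segments. Similarly,
$$|\partial'\Phi-\mu\nabla K_a(x)|\le\epsilon g+C_\epsilon\mu^{\min(\beta,\,n+1/2)}. \tag{2.2}$$

For $\beta\le n$ we have $g\asymp\mu^\beta|\xi|^{\beta-1}$. When $\beta<n$, (iii) follows from (1.2), dominated convergence and Euler's identity. When $\beta\ge n$, the claim about $\partial'\Phi$ follows from (2.2). It remains to compute $\partial_0\Phi$.

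If $\beta>n$, the region $\mu|y|\le r$ contributes at most $\epsilon g+C_\epsilon r^{\beta-n}\mu^n$ to the first integral in (2.1). The rest contributes
$$\frac{\mu^n}{c_n}\int_{|e|>r}\frac{e\cdot R(e)}{(\mu^2+|e|^2)^n}de=\frac{\mu^n}{c_n}\Big(\int_{|e|>r}\frac{e\cdot\nabla K_a(e)}{|e|^{2n}}de+o(1)\Big).$$
Let $r\to0$ and then $\epsilon\to0$.

If $\beta=n$, put $\Lambda=\log(1/\mu)$, so that $|\xi|^{n-1}=O(\Lambda)$. The regions $|y|\le\Lambda$ and $|y|\ge1/(\mu\Lambda)$ contribute at most $\epsilon g+C_\epsilon\mu^n\log\Lambda$. In the remaining annulus, $|x|\ll\mu|y|\ll1$. There $\mu y\cdot R(\mu y)=nQ_a(\mu y)+o(|\mu y|^n)$, and integration gives $-\kappa_ah+o(h)$.

For (iv), if $\xi$ is bounded, then $\partial'\Phi=\mu^n(F_a(\xi)+o(1))$ by dominated convergence. If $|\xi|\to\infty$, use (2.2). ∎

## 3. Finite-dimensional reduction

For small $\tau\ge0$ put $q=p-\tau$ and
$$I(u)=I_\tau(u)=\frac12\|u\|^2-\frac1{q+1}\int Ku_+^{q+1}.$$
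This functional is $C^2$ on $H$. Its nonzero critical points are the solutions of
$$Lu=Ku^q,\qquad u>0. \tag{$P_\tau$}$$

### 3.1 Bubbles

In the chart at $a$, write $\hat u(y)=(2/(1+|y|^2))^m u(\pi_a(y))$. The bubble $U=U_{a,x,\mu}$ is defined by
$$\hat U(y)=\Big(\frac\mu{\mu^2+|y-x|^2}\Big)^m.$$
It satisfies $LU=U^p$ and $\int KU^{2^*}=c_n\Phi(x,\mu)$. The functions $Z_l=\partial_lU$, $0\le l\le n$, satisfy $|Z_l|\le CU$ and $LZ_l=pU^{p-1}Z_l$. The functions $U,Z_0,\dots,Z_n$ are mutually orthogonal, with norms independent of the parameters.

On the sphere, $U(\zeta)=(2Y_0-2Y'\cdot\zeta)^{-m}$, where
$$(Y_0,Y')=\tfrac1{2\mu}\big(1+|x|^2+\mu^2,\ 2x+(1-|x|^2-\mu^2)a\big)$$
lies on the unit hyperboloid. The conformal group acts isometrically on $H$ and on $L^{2^*}$, and acts on $Y$ by hyperbolic isometries.

For two bubbles $U_i,U_j$, let $D_{ij}$ be twice the hyperbolic cosine of their distance. If $a_i=a_j$, then
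$$D_{ij}=\frac{\mu_i^2+\mu_j^2+|x_i-x_j|^2}{\mu_i\mu_j},\qquad |\partial_{i,l}\log D_{ij}|\le1,\qquad \partial_{i,0}\log D_{ij}=-1+\frac{2\mu_i}{\mu_jD_{ij}}. \tag{3.1}$$
If $a_i\ne a_j$, then $\mu_i\mu_jD_{ij}$ is a polynomial in the parameters. As these tend to zero,
$$D_{ij}=\frac{|a_i-a_j|^2+o(1)}{4\mu_i\mu_j},\qquad \partial_{i,l}\log D_{ij}=-\delta_{l0}+O(\mu_i). \tag{3.2}$$

Any two bubbles can be moved conformally to $U_{a,0,1}$ and $U_{a,0,\lambda}$, where $\lambda\geq 1$ and $D=\lambda+1/\lambda$. Hence $\langle U_i,U_j\rangle=\psi(D_{ij})$ for a function $\psi$. In this position, dominated convergence and $\int(1+|y|^2)^{-(n+2)/2}dy=|S^{n-1}|/n$ give the first two estimates below as $D\to\infty$. Direct integration gives the third:
$$\psi(D)\asymp D^{-m},\qquad -D\psi'(D)=\Big(\frac{|S^{n-1}|}{2^*}+o(1)\Big)D^{-m},\qquad \|U_iU_j\|_{L^{n/(n-2)}}\le CD^{-m}\log D. \tag{3.3}$$

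### 3.2 The base

This construction handles nonzero weak limits, which may be degenerate solutions.

Let $\mathcal C\subset\mathcal S$ be nonempty and compact. Choose constants with $0<c_0<u<C_0$ for all $u\in\mathcal C$. Let $f_\tau\in C^1(\mathbb R)$ equal $s_+^q$ for $s\le C_0$ and be affine for $s\ge C_0$. Then $0\le Kf'_\tau\le C_1$ for small $\tau$. Let $N$ be the sum of the eigenspaces of $L$ with eigenvalues at most $2C_1$, so that
$$C_1\int v^2\le\tfrac12\|v\|^2\qquad(v\perp N). \tag{3.4}$$

By (3.4) and the contraction principle, each $b\in N$ determines a unique $w=w(b,\tau)\in b+N^\perp$ such that
$$\eta(b,\tau):=w-L^{-1}(Kf_\tau(w))\in N.$$
Both $w$ and $\partial_bw$ are continuous in $(b,\tau)$ with values in $H$. Since $f_\tau$ has linear growth, elliptic estimates show that $w$ is also continuous with values in $C^1$.

Every $u\in\mathcal C$ equals $w(\mathrm{pr}_Nu,0)$. Choose a bounded open neighbourhood $\mathcal O\subset N$ of $\mathrm{pr}_N\mathcal C$ such that $c_0<w<C_0$ for $b\in\overline{\mathcal O}$ and small $\tau$. For such $b$ and $\tau$ we have $\eta=\nabla I(w)$. If $\mathcal C=\mathcal S$, then $\eta(\cdot,0)\neq0$ on $\partial\mathcal O$.

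Let $Z_{0,l}$ be an orthonormal basis of $N$, and let $\partial_{0,l}$ be the corresponding derivatives in $b$. The phrase *without base* means $N=\{0\}$ and $w=\eta=0$.

### 3.3 Configurations

Fix points $a_1,\dots,a_k$, not necessarily distinct, with $k\ge1$ if there is no base. A *configuration sequence* consists of $\tau\to0$ and parameters $\omega=(b,(x_i,\mu_i)_{i\le k})$ such that
$$b\in\overline{\mathcal O},\qquad (x_i,\mu_i)\to(0,0),\qquad D_{ij}\to\infty\ \ (i\neq j),\qquad \mu_i^\tau\ge c>0 .$$
Without base, $b$ is omitted. Put
$$U_i=U_{a_i,x_i,\mu_i},\quad K_i=K_{a_i}(x_i),\quad \alpha_i=(K_i\mu_i^{m\tau})^{-m/2},\quad V_0=w,\quad V_i=\alpha_iU_i,\quad W=\sum_{j=0}^kV_j .$$
Then $\alpha_i\asymp1$ and $W^q\asymp W^p$. Let $Z_{i,l}=\partial_{i,l}U_i$ for $i\geq1$. Let $E=E(\omega)$ be the orthogonal complement of all the $Z_\gamma$, where $\gamma=(i,l)$ and $0\le i\le k$.

Set $\varepsilon_{ij}=D_{ij}^{-m}$ for distinct $i,j\ge1$. Set $\varepsilon_{i0}=\mu_i^m$ with a base, and $\varepsilon_{i0}=0$ without. With $\Phi_i,g_i,h_i$ as in Section 2, define
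$$\varepsilon_i=\sum_{j\ge0,\ j\ne i}\varepsilon_{ij},\qquad \sigma=\tau+\sum_{i=1}^k(g_i+h_i+\varepsilon_i),\qquad \tilde\sigma=\sigma|\log\sigma|.$$
There are two sources of error.

*Overlap.* Let $s_j=V_j/W$ and $\Theta=\sum_js_j(1-s_j)=W^{-2}\sum_{i\ne j}V_iV_j\le1$. The base is comparable to the constant bubble $2^{-m}$. So (3.3) and Hölder's inequality give
$$\int\Theta^sW^{2^*}\le C\tilde\sigma^s\qquad\big(1\le s\le\tfrac n{n-2}\big). \tag{3.5}$$
We use the pointwise bounds
$$\Big|1-\sum_js_j^q\Big|+s_i(1-s_i^{q-1})\le C\Theta,\qquad \Big|1-\sum_js_j^{q-1}\Big|\le C\Theta^{\min(1,q-1)}, \tag{3.6}$$
$$s_i\Big|1-\sum_js_j^q-qs_i^{q-1}(1-s_i)\Big|\le C\Theta^{\min(2,q)}. \tag{3.7}$$
The first follows from $1-s^{q-1}\le C(1-s)$, and the second from $1-\max_j s_j\le\Theta$. For (3.7), if $s_i\ge1/2$, use Taylor's formula and $1-s_i\le2\Theta$. If $s_i\le1/2$, use (3.6) and $s_i\le2\Theta$.

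*Variation of the coefficient.* For $i\ge1$ put $r_i=(K/K_i)(\mu_i^mV_i)^{-\tau}-1$. Then
$$KV_i^{q-1}=(1+r_i)U_i^{p-1}.$$
At the point $\pi_{a_i}(x_i+\mu_iy)$,
$$\log(\mu_i^mV_i)=\text{const}-m\log(1+|y|^2)+O(\mu_i|y|),\qquad |\log(\mu_i^mV_i)|\le C\log(2+|y|). \tag{3.8}$$
Also $c\mu_i^{2m}\le\mu_i^mV_i\le C$, so $\tau\log(\mu_i^mV_i)$ is bounded. With Lemma 3(i), this gives
$$|r_i|\le C,\qquad \int|r_i|U_i^{2^*}\le C\sigma. \tag{3.9}$$
Hence, for $j\ne i$,
$$\int|r_i|U_i^pV_j\le\|r_iU_i^{p-1}\|_{L^{n/2}}\|U_iV_j\|_{L^{n/(n-2)}}\le C\sigma^{2/n}\tilde\sigma. \tag{3.10}$$

We have the identity
$$LW-KW^q=L\eta-\sum_{j\ge1}\alpha_jr_jU_j^p-K\Big(W^q-\sum_{j\ge0}V_j^q\Big). \tag{3.11}$$
Let $\ell=2n/(n+2)$. Since $\Theta^\ell\le\Theta$ and $|r_j|^\ell\le C|r_j|$, estimates (3.5), (3.6) and (3.9) give
$$\|LW-KW^q-L\eta\|_{L^\ell}+\sum_{i\geq1}\big\|(qKW^{q-1}-pU_i^{p-1})U_i\big\|_{L^\ell}\le C\tilde\sigma^{\frac12+\frac1n}. \tag{3.12}$$

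**Lemma 4.** *There is $\delta>0$ such that, eventually, exactly one $v=v(\omega)\in E$ with $\|v\|\le\delta$ satisfies $\nabla I(W+v)\perp E$. It is $C^1$ in $\omega$, and $\|v\|\le C\tilde\sigma^{1/2+1/n}$. The form $I''(W+v)$ is nondegenerate on $E$, with Morse index $k$.*

*Proof.* Let $\varphi\in E$ be a sequence of unit vectors orthogonal to all the $U_i$. Let $T_i$ be a conformal isometry of $H$ taking the constant bubble to $U_i$, and let $T_0=\mathrm{Id}$. We may assume $T_i^{-1}\varphi\rightharpoonup\varphi_i$. Since $T_i^{-1}T_j\rightharpoonup0$ for $i\neq j$, expanding $\|\varphi-\sum T_i\varphi_i\|^2$ gives $\sum_{i\ge0}\|\varphi_i\|^2\le1$.

We have $\varphi_0\perp N$. For $i\ge1$, $\varphi_i$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. The next eigenvalue of $L$ is $\frac p4\cdot\frac{n+4}n$, so
$$\int pU_i^{p-1}\varphi^2\to\frac p4\int\varphi_i^2\le\frac n{n+4}\|\varphi_i\|^2.$$
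By (3.4), $\limsup\int qKw^{q-1}\varphi^2\le\frac12\|\varphi_0\|^2$. By (3.5), (3.6) and (3.9),
$$qKW^{q-1}-qKw^{q-1}-\sum_{i\geq1} pU_i^{p-1}\to0\quad\text{in }L^{n/2}.$$
Therefore $I''(W)$ is uniformly positive on $E\cap\{U_1,\dots,U_k\}^\perp$.

The $U_i$ are asymptotically orthogonal and lie at distance $o(1)$ from $E$. By (3.12), $I''(W)U_i=(1-p)U_i+o(1)$. Thus the form $I''(W)$ on $E$ has index $k$ and a uniformly bounded inverse.

Finally, $\|I''(W+v)-I''(W)\|\le C\|v\|^{\min(1,q-1)}$ for $\|v\|\le1$. The contraction principle, (3.12) and the implicit function theorem finish the proof. ∎

Write $u(\omega)=W+v(\omega)$. If $k=0$, then $u(\omega)=w$.

For $v\in H$, consider the matrix
$$\mathsf M_{\gamma\gamma'}=\langle Z_\gamma,\partial_{\gamma'}W\rangle-\langle\partial_{\gamma'}Z_\gamma,v\rangle. \tag{3.13}$$
We have $\partial_{i,l}V_i=\alpha_iZ_{i,l}+o(1)$ and $Z_{i,l}\rightharpoonup0$ for $i\geq1$. Also $\partial_bw$ stays in a compact set. Hence $\mathsf M$ is a diagonal matrix with entries $\asymp1$, up to an error $o(1)+O(\|v\|)$.

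Measure the distance from $\omega$ to $\omega'$ by the norm of
$$\mathbf s=\big(b'-b,\ (x_i'-x_i)/\mu_i,\ \log(\mu_i'/\mu_i)\big).$$

**Lemma 5.** *If $\|u-W(\omega)\|\to0$, then within a fixed small distance of $\omega$ there is eventually exactly one $\omega'$ with $u-W(\omega')\in E(\omega')$. Its distance from $\omega$ is $o(1)$.*

*Proof.* The map $\mathbf s\mapsto(\langle W(\omega')-u,Z_\gamma(\omega')\rangle)_\gamma$ is $o(1)$ at $\mathbf s=0$. By (3.13), its Jacobian differs by $o(1)+O(|\mathbf s|)$ from a diagonal matrix that is independent of $\mathbf s$ and has entries $\asymp1$. Apply the contraction principle. ∎

Define the reduced map $\mathcal E(\omega)$ by
$$\mathcal E_{0,l}=\langle\nabla I(u(\omega)),Z_{0,l}\rangle,\qquad \mathcal E_{i,l}=\frac{2^*\alpha_i}{c_n}\langle\nabla I(u(\omega)),Z_{i,l}\rangle\quad(i\ge1).$$
Then $u(\omega)$ solves $(P_\tau)$ exactly when $\mathcal E(\omega)=0$.

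**Lemma 6.** *We have $\mathcal E_{0,l}=\langle\eta(b,0),Z_{0,l}\rangle+o(1)$. For $i\ge1$,*
$$\mathcal E_{i,l}=-\alpha_i^2\Big(\frac{\partial_l\Phi_i}{K_i}+m\tau\delta_{l0}\Big)+\sum_{j\ge1,\ j\ne i}e_{ij}\,\partial_{i,l}\log D_{ij}-e_{i0}\big(\delta_{l0}+o(1)\big)+O(\sigma^{1+1/n}). \tag{3.14}$$
*Here $e_{ij}=e_{ji}=(|S^{n-1}|/c_n+o(1))\,\alpha_i\alpha_j\varepsilon_{ij}$. With a base $e_{i0}\asymp\mu_i^m$, and without one $e_{i0}=0$.*

*Proof.* The first claim follows from (3.12) and Lemma 4. Fix $i\ge1$ and write $Z=Z_{i,l}$.

*Removing $v$.* We have
$$|(W+v)_+^q-W^q-qW^{q-1}v|\le CW^{q-2}v^2+C\mathbf 1_{q>2}|v|^q .$$
Since $|Z|\le CW$, this remainder contributes $O(\|v\|^2)$. The term linear in $v$ is $\int(pU_i^{p-1}-qKW^{q-1})Zv$, which is controlled by (3.12). Hence
$$\langle\nabla I(W+v),Z\rangle=\int(LW-KW^q)Z+O(\tilde\sigma^{1+2/n}).$$

*Interactions.* Insert (3.11). The terms containing $r_j$ with $j\ne i$ are covered by (3.10). By (3.7), (3.5) with $s=n/(n-1)$, and (3.10),
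$$\begin{aligned}\int K\Big(W^q-\sum_jV_j^q\Big)Z&=q\int KV_i^{q-1}(W-V_i)Z+O(\sigma^{1+1/n})\\&=\langle W-V_i,Z\rangle+O(\sigma^{1+1/n}).\end{aligned}$$
Consequently
$$\langle\nabla I(W+v),Z\rangle=-\alpha_i\int r_iU_i^pZ-\sum_{j\ge1,\ j\ne i}\alpha_j\,\partial_{i,l}\psi(D_{ij})-\langle w-\eta,Z\rangle+O(\sigma^{1+1/n}).$$
By (3.3), the sum gives the $e_{ij}$ terms.

With a base, $w-\eta=L^{-1}(Kw^q)$ is bounded in $C^1$ and bounded below by a positive constant. Rescaling $\int pU_i^{p-1}Z\,(w-\eta)$ gives
$$\langle w-\eta,Z\rangle=\mu_i^m\big(c\,(w-\eta)(a_i)\,\delta_{l0}+o(1)\big),$$
with $c=c(n)>0$. This is the $e_{i0}$ term.

*The self term.* We have $\int U_i^pZ=0$ and $\int KU_i^pZ=(c_n/2^*)\partial_l\Phi_i$. Expand $(\mu_i^mV_i)^{-\tau}$ to first order in $\tau$. Using (3.8), Lemma 3(i) and Cauchy–Schwarz, we get
$$\int r_iU_i^pZ=\frac{c_n}{2^*}\frac{\partial_l\Phi_i}{K_i}+m\tau\int\log(1+|y|^2)\,U_i^pZ+O(\tau^2+\tau\sigma^{1/2}+\tau\mu_i).$$
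The error is $O(\sigma^{1+1/n})$ because $\mu_i^n\le C\sigma$. The last integral vanishes for $l\ge1$ by oddness. For $l=0$ it equals
$$\frac{c_n}{2^*}\int\frac{2|y|^2}{1+|y|^2}\phi\,dy=\frac{c_n}{2^*},$$
since $\phi\,dy$ is invariant under inversion. ∎

## 4. Blow-up with bounded energy

For nonempty compatible $A$ and $t\in(0,\infty)^A$, put
$$\mathcal G_A(t)=\mathcal H_A(t)-m\sum_{i\in A}\theta_iK(a_i)^{-m}\log t_i .$$
Weighted geometric means are concave, so $\mathcal H_A$ is convex. It is also homogeneous of degree one. The Hessian of $\mathcal G_A$ is positive definite. We record three consequences.

- If $\mathcal H_A$ has a critical point in $(0,\infty)^A$, that point is a minimum, with value $0$ by Euler's identity. Then $\rho(A)=0$.
- If $\rho(A)<0$, then $\mathcal G_A$ is unbounded below along a ray, so it has no critical point.
- If $\rho(A)>0$, then $\mathcal G_A\to+\infty$ at the boundary and at infinity. It has a unique critical point $t^A$, a nondegenerate minimum.

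**Proposition 7.** *Let $\tau\to0$ with $\tau\ge0$. Let $u$ be solutions of $(P_\tau)$ with $u\rightharpoonup u_\infty$ in $H$, so that $u_\infty\in\mathcal S\cup\{0\}$. If $u_\infty\neq0$, assume that no site has order $m$, and construct the base from any compact $\mathcal C\subset\mathcal S$ containing $u_\infty$. If $u_\infty=0$, work without base.*

*Then, along a subsequence, $u=u(\omega)$ for a configuration sequence with $b\to\mathrm{pr}_Nu_\infty$. If $k\ge1$, then $\tau>0$, and the $a_i$ are the distinct points of an admissible set $A=\{(a_i,\kappa_i)\}$ with the following properties.*

1. *$h_i/\tau\to t_i^A$.*
2. *If $\beta_i<n$, then $x_i/\mu_i$ tends to a zero of $F_{a_i}$ at which $-\beta_iP_{a_i}=\kappa_i$.*
3. *If $\beta_i\ge n$, then $g_i=o(\tau)$.*
4. *If there is a base, then every $\beta_i<m$.*

*Proof.* **Step 1: decomposition.** We use the profile decomposition of Solimini and Gérard [14, 8], transferred to $H$ by stereographic projection. Along a subsequence,
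$$u=u_\infty+\sum_{i\le k}T_i\varphi_i+R_k .$$
Here the $T_i$ are conformal isometries, and $T_i$ and $T_i^{-1}T_j$ ($i\ne j$) leave every compact subset of the conformal group. Moreover $T_i^{-1}u\rightharpoonup\varphi_i$, $\sum\|\varphi_i\|^2<\infty$, and $\limsup\|R_k\|_{L^{2^*}}\to0$ as $k\to\infty$.

After composing with rotations, $T_i^{-1}u$ is represented by $\tilde u(y)=\mu_i^m\hat u(x_i+\mu_iy)$ in the chart at some $a_i$, with $(x_i,\mu_i)\to(0,0)$. On compact sets,
$$-\Delta\tilde u=n(n-2)(K(a_i)+o(1))\,\mu_i^{m\tau}\tilde u^q .$$
Let $\lambda_i=\lim\mu_i^{m\tau}\in[0,1]$. A nonzero profile cannot be harmonic, so it has $\lambda_i>0$.

By [3], every positive solution of $-\Delta U=n(n-2)U^p$ on $\mathbb R^n$ is a bubble. So each nonzero profile is $(K(a_i)\lambda_i)^{-m/2}$ times a bubble. Their norms are bounded below, so there are finitely many.

Adjusting $(x_i,\mu_i)$, we obtain a configuration sequence with $u-W\to0$ in $L^{2^*}$. Since $Lu$ and $LW$ are bounded in $L^\ell$, also $\|u-W\|\to0$. Lemmas 5 and 4 give $u=u(\omega)$ after a change of parameters of size $o(1)$, and $\mathcal E(\omega)=0$. The case $u_\infty=0$, $k=0$ is impossible, because $\|u\|^2\le C\|u\|^{q+1}$.

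From now on assume $k\ge1$, and order the bubbles so that $\mu_1\ge\dots\ge\mu_k$.

**Step 2: the basic inequality.** Let $J$ be a nonempty set of indices with the same point $a$. Suppose $\mu_j\ge\mu_i$ whenever $i\in J$, $j\notin J$ and $a_j=a$. We claim that
$$\tau+\sum_{i\in J}(g_i+\varepsilon_i)\le C\Big(\sum_{i\in J}h_i+\sigma^{1+1/n}\Big). \tag{4.1}$$

Consider $\sum_{i\in J}2^i\mathcal E_{i,0}=0$, and use (3.1) and (3.2). If $j<i$ are both in $J$, the coefficient of $e_{ij}$ is at most $2^j-2^i+o(1)\le-1$. If $i\in J$ and $j\notin J$, including $j=0$, it is $-2^i+o(1)$. The terms in $\tau$ are also negative. Thus
$$\tau+\sum_{i\in J}\varepsilon_i\le C\sum_{i\in J}|\partial_0\Phi_i|+C\sigma^{1+1/n}.$$
The equations with $l\ge1$ give $|\partial'\Phi_i|\le C(\varepsilon_i+\sigma^{1+1/n})$. By Lemma 3(ii),
$$g_i\le C(\varepsilon_i+h_i+\sigma^{1+1/n}),\qquad |\partial_0\Phi_i|\le\epsilon g_i+C_\epsilon h_i .$$
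Taking $\epsilon$ small proves (4.1).

**Step 3: active bubbles.** Let $t_i=\lim h_i/\sigma$, and call $i$ *active* if $t_i>0$. Since $h_a$ is nondecreasing near $0$, (4.1) applies to the set of inactive indices at any one point. Hence
$$\tau+g_i+h_i+\varepsilon_i=o(\sigma)\quad\text{for every inactive }i. \tag{4.2}$$
In particular, some index is active. For an active index, $a_i$ is critical and $g_i=O(h_i)$. Also $\tau\le Ch_i\le C\mu_i$, so $\alpha_i\to K(a_i)^{-m/2}$.

Two active indices $i,j$ cannot share a point. If they did, then $\mu_i\asymp\mu_j$. For an order less than $n$, both $x_i/\mu_i$ and $x_j/\mu_j$ would be bounded, contradicting $D_{ij}\to\infty$. For an order at least $n$, we would have $\sigma\ge\varepsilon_{ij}\ge c\mu_i^{n-2}\gg h_i$, so $i$ would be inactive.

Next we show that $F_{a_i}$ has a zero if $i$ is active of order $n$. There is no base, since $\mu_i^m\gg h_i$. Let $J$ consist of the other indices at $a_i$. They are inactive, so $\mu_j\le\mu_i$ and $\varepsilon_j\ge c\mu_j^{n-2}\gg h_j$ for $j\in J$. By (4.1), $\sum_{j\in J}\varepsilon_j=O(\sigma^{1+1/n})$. Now (3.14) and (3.2) give
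$$|\partial'\Phi_i|\le C(\mu_i\sigma+\sigma^{1+1/n})=o(\mu_i^n).$$
The claim follows from Lemma 3(iv).

**Step 4: the limit system.** Let $i$ be active. By (3.14), (3.2) and (4.2),
$$\partial'\Phi_i=o(\sigma),\qquad -K(a_i)^{-n/2}\partial_0\Phi_i=mK(a_i)^{-m}\tau+\sum_{j\ne i\text{ active}}G_{ij}(\mu_i\mu_j)^m+e_{i0}+o(\sigma). \tag{4.3}$$
Lemma 3(iii) and the first equation show that $-\partial_0\Phi_i/h_i$ tends to some $\kappa_i\in M_{a_i}$. They also give property 2 if $\beta_i<n$, and $g_i=o(\sigma)$ if $\beta_i\ge n$. The second equation gives $\kappa_i\ge0$. By (H2), $(a_i,\kappa_i)$ is a site. Let $A$ be the set of these sites.

If $\beta_i\ne n$, then $\mu_i^m=h_i^{\theta_i}$. If $\beta_i=n$, then $\mu_i^m\asymp(h_i/|\log h_i|)^{\theta_i}$. Therefore
$$\frac{(\mu_i\mu_j)^m}\sigma\to\begin{cases}\infty,&\theta_i+\theta_j<1,\\ t_i^{\theta_i}t_j^{\theta_j},&i\sim j,\\0,&\text{otherwise.}\end{cases} \tag{4.4}$$
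Since $\varepsilon_{ij}\le\sigma$, the set $A$ is compatible.

With a base, $\mu_i^m\le\sigma\asymp h_i$ forces $\beta_i\le m$. By assumption $\beta_i\neq m$, so $\beta_i<m$ and $e_{i0}=o(\sigma)$.

Let $\vartheta=\lim\tau/\sigma$. Dividing (4.3) by $\sigma$ gives
$$\theta_i^{-1}t_i\,\partial_{t_i}\mathcal H_A(t)=B_it_i-\sum_{j\sim i}G_{ij}t_i^{\theta_i}t_j^{\theta_j}=mK(a_i)^{-m}\vartheta\qquad(i\in A).$$
If $\vartheta=0$, then $\rho(A)=0$, contrary to (H3). So $\vartheta>0$, and by (4.2) every index is active. Finally, $t/\vartheta$ is a critical point of $\mathcal G_A$. Hence $\rho(A)>0$ and $t/\vartheta=t^A$. ∎

Suppose no site has order $m$, and apply the proposition with $\tau=0$ and $\mathcal C=\{u_\infty\}$ when $u_\infty\ne0$. It gives $k=0$, so $u=w(b,0)\to u_\infty$ in $C^1$, and hence in $C^{2,\alpha}$. **This proves the compactness statement in Theorem 1(b).**

For the rest of the paper, assume one of the following:

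- $\mathcal S=\emptyset$;
- $\mathcal S$ is nonempty and compact, and no site has order $m$.

In the second case take $\mathcal C=\mathcal S$. It remains to prove $\Pi d=-X$ in both cases. In the first case $d=0$, so this also proves part (a).

## 5. The index of each family

### 5.1 Generalities

For $\tau>0$, $\nabla I$ is a compact perturbation of the identity. Let $\mathcal Z$ be a compact, relatively open set of solutions of $(P_\tau)$. Write $\operatorname{ind}\mathcal Z$ for the degree of $\nabla I$ on a small neighbourhood of $\mathcal Z$ in $H$.

For large $s$, the map $u\mapsto u^{-q}Lu$ sends the positive functions of the Sobolev space $H^{3,s}$ to $H^{1,s}\subset C^{0,\alpha}$. It is smooth and Fredholm of index zero. By the Sard–Smale theorem, there are $K'$ arbitrarily close to $K$ for which all positive solutions of $Lu=K'u^q$ are nondegenerate. We call such $K'$ *generic*; they are always chosen after $\tau$ is fixed. For generic $K'$ close to $K$,
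$$\operatorname{ind}\mathcal Z=\sum_u(-1)^{\text{Morse index of }u}, \tag{5.1}$$
where the sum is over the solutions for $K'$ near $\mathcal Z$. The same sum computes the degree in $C^{2,\alpha}$.

### 5.2 The families

For an admissible set $A$, let $\Omega^0_\tau(A)$ be the set of parameters satisfying the following conditions.

- The vector $t=(h_i/\tau)_{i\in A}$ lies in a fixed open ball about $t^A$, with closure in $(0,\infty)^A$.
- If $\beta_i<n$, then $\xi_i=x_i/\mu_i$ lies in a fixed bounded open neighbourhood $\Xi_i$ of $\{F_{a_i}=0,\ -\beta_iP_{a_i}=\kappa_i\}$. We choose $\overline{\Xi_i}$ to contain no other zeros, and choose these closures disjoint for different sites at one point.
- If $\beta_i\ge n$, then $|x_i|<r$ and $\bar\mu_i|\nabla K_{a_i}(x_i)|<\tau$. Here $\bar\mu_i$ is the small solution of $h_{a_i}(\bar\mu_i)=\tau$, and $r$ is fixed so that $0$ is the only critical point of $K_{a_i}$ in $|x|\le r$.

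In the last case $\mu_i\asymp\bar\mu_i$, and the domain of $x_i$ shrinks to $\{0\}$ because $\tau/\bar\mu_i\to0$.

We use two kinds of families.

- Without base: $\Omega^0_\tau(A)$, for nonempty admissible $A$.
- With base, if $\mathcal S\neq\emptyset$: $\Omega^1_\tau(A)=\mathcal O\times\Omega^0_\tau(A)$, for admissible $A$ (possibly empty) with all orders less than $m$.

On the closure of each family, every sequence with $\tau\to0$ is a configuration sequence, with $g_i=O(h_i)$, $\sigma\asymp\tau$ and $\alpha_i\to K(a_i)^{-m/2}$. Let $\mathcal Z^e_\tau(A)$ be the set of solutions $u(\omega)$ with $\omega\in\Omega^e_\tau(A)$.

**Proposition 8.** *For small $\tau>0$, these sets are compact, pairwise disjoint and relatively open in the solution set of $(P_\tau)$. Moreover*
$$\operatorname{ind}\mathcal Z^0_\tau(A)=z^A,\qquad \operatorname{ind}\mathcal Z^1_\tau(A)=d\,z^A .$$

*Proof.* Write $\Omega=\Omega^e_\tau(A)$ and $k=|A|$.

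**Step 1: the degree of $\mathcal E$.** By Lemmas 3 and 6 and the computation in (4.4), we have, uniformly on $\overline\Omega$,
$$\frac{(\mathcal E_{i,l})_{l\ge1}}\tau=o(1)-K(a_i)^{-n/2}\cdot\begin{cases}t_iF_{a_i}(\xi_i),&\beta_i<n,\\ \mu_i\nabla K_{a_i}(x_i)/\tau,&\beta_i\ge n,\end{cases}$$
$$\frac{\mathcal E_{i,0}}\tau=\theta_i^{-1}t_i\,\partial_{t_i}\mathcal G_A(t)+K(a_i)^{-n/2}t_iR_i+o(1).$$
Here $R_i=0$ if $\beta_i\ge n$. Otherwise
$$R_i=\xi_i\cdot F_{a_i}(\xi_i)-\beta_iP_{a_i}(\xi_i)-\kappa_i,$$
which vanishes at the zeros of $F_{a_i}$ in $\overline{\Xi_i}$. The base component of $\mathcal E$ is $\eta(b,0)+o(1)$.

Deform the $R_i$ and all the $o(1)$ terms linearly to zero. Along any sequence of zeros of this homotopy with $\tau\to0$, we have $\eta(b,0)\to0$, and also $F_{a_i}(\xi_i)\to0$ or $\bar\mu_i\nabla K_{a_i}(x_i)/\tau\to0$, according to the order. It follows that $R_i\to0$, and then that $t\to t^A$. So the homotopy has no zero on $\partial\Omega$ for small $\tau$.

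The changes of variables from $(x_i,\mu_i)$ to $(\xi_i,t_i)$ or $(x_i,t_i)$ preserve orientation. Up to positive factors, the final map is a product, and $\nabla\mathcal G_A$ has degree $1$. Therefore
$$\deg(\mathcal E,\Omega,0)=d_e\prod_{i\in A}(-1)^n\nu_i,\qquad d_0=1,\quad d_1=\deg(\eta(\cdot,0),\mathcal O,0). \tag{5.2}$$

**Step 2: injectivity.** Suppose $u(\omega)=u(\omega')$ along a sequence $\tau\to0$, with $\omega,\omega'$ in the closures of any two of the families. Then $\|W(\omega)-W(\omega')\|\to0$.

Comparing weak limits and concentration points, the two families have the same $e$ and the same points, and $b-b'\to0$. Pairing with $U_i$ gives $\langle U_i,U_i'\rangle\to c_n$. Thus $\|U_i-U_i'\|\to0$, so the distance from $\omega$ to $\omega'$ tends to zero. By Lemma 5, $\omega=\omega'$ eventually.

Hence, for small $\tau$, the map $\omega\mapsto u(\omega)$ is injective on each $\overline\Omega$, and different families have disjoint images.

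**Step 3: from $\mathcal E$ to $\nabla I$.** Fix a small $\tau$. Consider $(\omega,v)\mapsto W(\omega)+v$, defined for $v\in E(\omega)$. It is a local diffeomorphism at each $(\omega,v(\omega))$, because the matrix $\mathsf M$ in (3.13) is invertible. It is injective on the compact graph of $v(\cdot)$ over $\overline\Omega$. So it maps a neighbourhood of that graph diffeomorphically onto an open subset of $H$. With Lemma 4 and Step 1, this shows that $\mathcal Z^e_\tau(A)$ is compact and relatively open.

Now replace $K$ in $I$ by a nearby generic $K'$, keeping $W$ and $E$ unchanged. The contraction in Lemma 4 persists, and $v(\omega)$ and $\mathcal E$ change by uniformly small amounts. The solutions near $\mathcal Z^e_\tau(A)$ correspond bijectively to the zeros of the new $\mathcal E$ in $\Omega$.

Write $\nabla I(u(\omega))=\sum_\gamma\lambda_\gamma(\omega)Z_\gamma$. At a zero of $\mathcal E$, differentiation gives
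$$I''(u)\,\partial_{\gamma'}u=\sum_\gamma(\partial_{\gamma'}\lambda_\gamma)Z_\gamma,\qquad \langle Z_\gamma,\partial_{\gamma'}u\rangle=\mathsf M_{\gamma\gamma'}.$$
So the $\partial_{\gamma'}u$ span a complement of $E$ that is orthogonal to $E$ for the form $I''(u)$. On this complement, the form has matrix $\mathsf M^T(\partial\lambda)$.

Both $\mathsf M$ and the Gram matrix of the $Z_\gamma$ have positive determinant. Hence $\det\big(\mathsf M^T(\partial\lambda)\big)$ has the sign of $\det D\mathcal E$. Since $I''(u)$ has index $k$ on $E$,
$$(-1)^{\text{Morse index of }u}=(-1)^k\operatorname{sign}\det D\mathcal E(\omega).$$
By (5.1) and (5.2), $\operatorname{ind}\mathcal Z^e_\tau(A)=d_ez^A$.

**Step 4: $d_1=d$.** For small $\tau$, replacing $p$ by $q$ in the definition of $d$ does not change the degree. The solutions of $(P_\tau)$ in the set defining $d$ approach $\mathcal S$ in $C^{2,\alpha}$ as $\tau\to0$. By Section 3.2, they are exactly the elements of $\mathcal Z^1_\tau(\emptyset)$. Since (5.1) computes the degree in both spaces, $d=\operatorname{ind}\mathcal Z^1_\tau(\emptyset)=d_1$. ∎

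## 6. The global count

Let $\mathcal Z_\tau$ be the union of all the sets $\mathcal Z^e_\tau(A)$. It is bounded in $H$ uniformly in $\tau$. Proposition 7 gives:

$(*)$ For every $R$ and all sufficiently small $\tau>0$, every solution of $(P_\tau)$ with $\|u\|\le R$ belongs to $\mathcal Z_\tau$.

There may be other solutions, whose energy tends to infinity as $\tau\to0$. The next lemma shows that they do not affect the count.

**Lemma 9.** *For small $\tau>0$, $\operatorname{ind}\mathcal Z_\tau=-1$.*

*Proof.* Let $\Sigma=\{u\in H:\|u\|=1,\ u_+\ne0\}$. It is contractible, by normalizing $(1-s)u+s$ for $0\le s\le1$. Define
$$J_\tau(u)=\Big(\int Ku_+^{q+1}\Big/\int K\Big)^{-1/(q+1)},\qquad \Sigma_\tau^c=\{u\in\Sigma:J_\tau(u)\le c\}.$$
By Hölder's inequality, $\Sigma_\tau^c\subset\Sigma_{\tau'}^c$ for $\tau'<\tau$.

For $\tau>0$, the functional $J_\tau$ is $C^2$ and bounded below. It has complete sublevel sets and satisfies the Palais–Smale condition. So the deformation lemma and the Morse relations apply [4, 12]. Its critical points are the functions $u/\|u\|$ with $u$ a solution of $(P_\tau)$, and at such a point
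$$J_\tau^{q+1}=\|u\|^{q-1}\int K .$$

Fix $c$ so large that, for small $\tau$, $\Sigma^c_\tau$ is nonempty and all critical values coming from $\mathcal Z_\tau$ are less than $c-2$. By $(*)$, for each $c'>c$ there is no critical value in $[c-2,c']$ once $\tau$ is small. Choose $\tau_1$ so that this holds with $c'=c+2$ for all $0<\tau\le\tau_1$.

*The inclusion $\Sigma^c_\tau\subset\Sigma^c_{\tau'}$ is injective in homology for $0<\tau'<\tau\le\tau_1$.* The function $1/J_\tau$ depends continuously on $\tau>0$, uniformly on $\Sigma$. So for nearby parameters,
$$\Sigma_\tau^c\subset\Sigma_{\tau'}^c\subset\Sigma_\tau^{c+1}.$$
The composite inclusion is a homotopy equivalence, so the first inclusion is injective in homology. The general case follows by subdividing $[\tau',\tau]$.

*The set $\Sigma_\tau^c$ is acyclic for $0<\tau\le\tau_1$.* A reduced cycle in $\Sigma_\tau^c$ bounds a chain in $\Sigma$. This chain has compact support, so it lies in some $\Sigma_\tau^{c'}$, and hence in $\Sigma_{\tau'}^{c'}$ for every $\tau'<\tau$. For small $\tau'$, the latter set deformation retracts onto $\Sigma_{\tau'}^c$. The cycle therefore bounds in $\Sigma_{\tau'}^c$. By injectivity, it bounds in $\Sigma_\tau^c$.

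Now fix $\tau$, and let $J'$ be the functional for a generic $K'$ close to $K$. By subcritical compactness, $J'$ has no critical value in $[c-1,c+1]$, and its critical points below $c$ correspond exactly to the solutions near $\mathcal Z_\tau$. Moreover,
$$\{J'\le c-1\}\subset\Sigma_\tau^c\subset\{J'\le c+1\}.$$
The composite inclusion is a homotopy equivalence that factors through an acyclic set. So $\{J'\le c+1\}$ is acyclic. By the Morse relations, the signs $(-1)^{\text{index}}$ of the critical points of $J'$ in this set add up to $1$.

At a solution, $I''(u)u=(1-q)u$. So its Morse index for $I$ exceeds its index for $J'$ by one. Formula (5.1) now gives $\operatorname{ind}\mathcal Z_\tau=-1$. ∎

**Proof of Theorem 1.** Every set of sites of order less than $m$ at distinct points is admissible. The sum of $z^A$ over these sets, including the empty set, is $\Pi$. Proposition 8 and Lemma 9 therefore give
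$$-1=\sum_{A\ne\emptyset\text{ admissible}}z^A+d\,\Pi=X-1+d\,\Pi .$$
Thus $\Pi d=-X$. With the compactness proved in Section 4, this gives (b). If $\mathcal S=\emptyset$, there are no families with base, and the identity reads $X=0$. This gives (a). ∎
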